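\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Hol}{Hol(B(\cX)^n_1)}
\DeclareMathOperator{\tr}{tr}
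\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Maximal domains of the free functional calculus]
{The maximal domains of the free analytic functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Joint spectral radii and Schatten classes
\item[2.] Free analytic functional calculus and Cauchy estimates
\item[3.] A minimax theorem for completely positive maps
\item[4.] A perturbation formula for the least joint spectral radius
\item[5.] Maximal domains and analytic continuation
\item[6.] Operator balls with the same free holomorphic functions
\end{enumerate}
\quad References
}

\section*{Introduction}

The polynomial calculus of an operator extends continuously to the analytic
functions on the open unit disc precisely when its spectral radius is less
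than one. For commuting $n$-tuples, the analytic functional calculus is due to
Taylor \cite{T}. To treat arbitrary $n$-tuples
$T=[T_1,\ldots,T_n]\in B(\cH)^n$, Popescu \cite{Po} introduced the algebra
$\Hol$ of free holomorphic functions on the row ball
$$
[B(\cH)^n]_1=\{X\in B(\cH)^n:\ \|X\|:=\|X_1X_1^*+\cdots+X_nX_n^*\|^{1/2}<1\}.
$$
His functional calculus theorem \cite[Theorems 4.1, 4.3, 5.8]{Po} says that if
$$
r(T):=\lim_{k\to\infty}\Bigl\|\sum_{|\alpha|=k}T_\alpha T_\alpha^*\Bigr\|^{1/2k}<1,
$$
then $Z_i\mapsto T_i$ extends uniquely to a continuous unital homomorphism
$\Hol\to B(\cH)$, and $\|f(T)\|\leq M\|f\|_\infty$ with
$M=\sum_k\|\sum_{|\alpha|=k}T_\alpha T_\alpha^*\|^{1/2}$. We say that $T$
{\it admits the calculus} whenever such a homomorphism exists.

For $n\geq2$, the condition $r(T)<1$ is not necessary. The purpose of this
paper is to find all the domains on which the calculus exists. Openness is
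understood in the uniform sense customary in free function theory \cite{KV},
that is, with respect to the neighborhoods
$$
\cN_\epsilon(T):=\bigcup_{m\geq1}\{X\in B(\cH^{(m)})^n:\ \|X-T^{(m)}\|<\epsilon\},
$$
where $T^{(m)}$ is the direct sum of $m$ copies of $T$. For $1\leq p\leq\infty$,
let $r_p(T)^2$ be the spectral radius of the map $Y\mapsto\sum_iT_iYT_i^*$ on
the Schatten class $\cS_p$. Then $r_\infty=r$, and our main result is the
following.

{\it All the tuples in some neighborhood $\cN_\epsilon(T)$ admit the calculus
if and only if
$$
r_*(T):=\min_{1\leq p\leq\infty}r_p(T)<1 .
$$
Among the uniformly open classes closed under direct sums, the maximal ones on
which the calculus exists are exactly the classes
$\Omega_p=\{T:\ r_p(T)<1\}$, $1\leq p\leq\infty$.}

Thus the domain found in \cite{Po} is one end of an interval of maximal domains,
and there are no others.

The closest later work is that of Shalit and Shamovich \cite{SS}. They attach a
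spectral radius $\rho_E$ to each operator space structure $E$ on $\CC^n$, and
show that $\rho_E(T)<1$ if and only if $T$ is similar to a point of the open
ball of $E$. This yields a calculus for the functions on that ball. The
dependence on $E$ is studied by Scherer, Shalit, and Shamovich \cite{SSS}.
Tornes \cite{To} proves that the values of $\rho_E$ on operator tuples determine
$E$, and a related rigidity theorem for ball algebras is obtained in
\cite{SSSS}. The norms behind the radii $r_p$ are those of Pisier's
interpolation spaces between the row and column spaces \cite{Pi1}, and the
sufficiency of $r_p(T)<1$ could be assembled from \cite{Pi1} and \cite{SS}. The
principal contribution here is the converse, which produces an exponent $p$
from the convergence of scalar power series alone.

In Section 1, we collect the properties of the radii $r_p$. In Section 2, we
construct the calculus when $r_*(T)<1$, and sharpen the norm estimate and the
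scalar spectral Schwarz lemma of \cite{Po}. We also give an elementary criterion
for an individual tuple to admit the calculus.

In Section 3, we prove a minimax theorem. It identifies the least of the
$\cS_p$-norms of a map $Y\mapsto\sum_jA_jYA_j^*$ with the largest growth rate
obtainable by inserting contractions between its ampliations. In Section 4, we
use it to prove the formula
$$
r_*(T)=\lim_{\epsilon\to0}\ \sup\bigl\{r(q(X))^{1/\deg q}:\
X\in\cN_\epsilon(T),\ q\text{ homogeneous},\ \|q\|_\infty\leq1\bigr\},
$$
which is in the spirit of the Berger--Wang formula \cite{BW}.

Section 5 contains the main result. We show, in addition, that one function in
the noncommutative disc algebra $\cA_n$ is an obstruction at every $T$ with
$r_*(T)\geq1$, even if analytic continuation is allowed in place of convergence.

Finally, in Section 6, we give an application to matrices. We prove that the
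ball of an operator space $E$ carries the same free holomorphic functions as the
row ball if and only if $\rho_E=r$ on matrix tuples, if and only if $E$ is one of
the interpolation spaces $(R_n,C_n)_\theta$, $0\leq\theta\leq1$. The equivalence
of the first two conditions is suggested in the introduction of \cite{SSS} for
an arbitrary pair of operator spaces. We establish it when one of the two is the
row space, and do not treat general pairs.

\section{Joint spectral radii and Schatten classes}

In this section, we define the radii $r_p$. We show that they depend
continuously on $1/p$ and are upper semicontinuous in $T$, uniformly with
respect to multiplicity.

Throughout the paper, $n\geq2$ and Hilbert spaces are nonzero. We write
$\FF_n^+$ for the set of words in the letters $g_1,\ldots,g_n$. If
$\alpha=g_{i_1}\cdots g_{i_k}$, then $|\alpha|=k$ and
$T_\alpha=T_{i_1}\cdots T_{i_k}$. We put $T^{[k]}:=(T_\alpha)_{|\alpha|=k}$.
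The full Fock space $F^2(H_n)$ has the orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$, and $S=[S_1,\ldots,S_n]$ is given by
$S_ie_\alpha=e_{g_i\alpha}$. The exponent conjugate to $p$ is $p'$, and
$\cS_\infty$ stands for the compact operators.

Let $A=(A_j)_{j\in J}$ be a finite family of operators from one Hilbert space to
another. Set $\varphi_A(Y):=\sum_jA_jYA_j^*$ and
\begin{equation}\label{def-norm}
\|A\|_{(p)}^2:=\sup_Y\|\varphi_A(Y)\|_{\cS_p}
=\sup_{Y,W}\tr(\varphi_A(Y)W)
=\sup_{Y,W}\sum_j\|W^{1/2}A_jY^{1/2}\|_{\cS_2}^2,
\end{equation}
where $Y,W$ run over the positive finite rank operators with
$\|Y\|_{\cS_p}\leq1$ and $\|W\|_{\cS_{p'}}\leq1$. The last expression shows
that $\|\cdot\|_{(p)}$ is a norm and that $\|A^*\|_{(p')}=\|A\|_{(p)}$, where
$A^*:=(A_j^*)_{j\in J}$. At the endpoints,
$$
\|A\|_{(\infty)}=\Bigl\|\sum_jA_jA_j^*\Bigr\|^{1/2},\qquad
\|A\|_{(1)}=\Bigl\|\sum_jA_j^*A_j\Bigr\|^{1/2}.
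$$
These norms come from \cite[Section 8]{Pi1}. The following properties are known,
and we include a short proof.

\begin{lemma}\label{norms}
Let $p,p_1,p_2\in[1,\infty]$.
\begin{enumerate}
\item[(i)] $\|(A_iB_j)_{i,j}\|_{(p)}\leq\|A\|_{(p)}\|B\|_{(p)}$. In particular,
$\|(UA_jV)_j\|_{(p)}\leq\|A\|_{(p)}$ for contractions $U,V$.
\item[(ii)] $\sum_j|\langle A_jx,y\rangle|^2\leq\|A\|_{(p)}^2$ for unit vectors
$x,y$.
\item[(iii)] $\|\bigoplus_lA^l\|_{(p)}=\sup_l\|A^l\|_{(p)}$ for any finite or
countable bounded collection of families $A^l$ indexed by $J$.
\item[(iv)] $\|A\|_{(p_1)}\leq|J|^{\frac12|1/p_1-1/p_2|}\|A\|_{(p_2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map associated with $(A_iB_j)$ is $\varphi_A\circ\varphi_B$, which gives (i).
For (ii), take $Y$ and $W$ of rank one.

In (iii), the inequality $\geq$ follows from (i), and the cases $p=1,\infty$ are
clear. Let $\theta=1/p\in(0,1)$ and $A=A^1\oplus A^2$. In \eqref{def-norm} write
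$Y=\sigma^\theta$ and $W=\tau^{1-\theta}$, so that $\tr\sigma,\tr\tau\leq1$. By
Lieb's theorem \cite{L}, the function
$\lambda(\sigma,\tau)=\sum_j\tr(A_j\sigma^\theta A_j^*\tau^{1-\theta})$ is
jointly concave on pairs of positive finite rank operators. It does not change
when both variables are conjugated by $I\oplus(-I)$. If $\sigma_l,\tau_l$ are
the diagonal blocks of $\sigma,\tau$, it follows that
$$
\lambda(\sigma,\tau)\leq\lambda(\sigma_1\oplus\sigma_2,\tau_1\oplus\tau_2)
\leq\sum_{l=1}^2\|A^l\|_{(p)}^2(\tr\sigma_l)^\theta(\tr\tau_l)^{1-\theta}
\leq\max_l\|A^l\|_{(p)}^2 .
$$
This settles finite sums. For a countable sum, approximate $Y$ and $W$ in trace
norm by their compressions to finitely many summands.

For (iv), passing to $A^*$ if necessary, we may assume that
$1/u:=1/p_1-1/p_2>0$. Let $Y\geq0$ have finite rank and $\|Y\|_{\cS_{p_1}}=1$.
The row matrix $[A_jY^{1/2}]_j$ is the product of the row
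$[A_jY^{p_1/2p_2}]_j$ and the diagonal matrix with $|J|$ entries equal to
$Y^{p_1/2u}$. Here $Y^0$ means the support projection of $Y$. The first factor
has $\cS_{2p_2}$-norm at most $\|A\|_{(p_2)}$, and the second has
$\cS_{2u}$-norm $|J|^{1/2u}$. Since the $\cS_{2p_1}$-norm of the product is
$\|\varphi_A(Y)\|_{\cS_{p_1}}^{1/2}$, H\"older's inequality gives (iv).
\end{proof}

For $T\in B(\cH)^n$, part (i) allows us to define
$$
r_p(T):=\lim_{k\to\infty}\|T^{[k]}\|_{(p)}^{1/k}
=\inf_{k\geq1}\|T^{[k]}\|_{(p)}^{1/k}.
$$
This agrees with the definition in the Introduction, since a finite rank
operator $Y$ is a combination $Y_1-Y_2+iY_3-iY_4$ of positive finite rank
operators of no larger $\cS_p$-norm. By Lemma \ref{norms}, we have
$r_p(zT)=|z|r_p(T)$ and
\begin{equation}\label{radii}
r_p(T\oplus X)=\max\{r_p(T),r_p(X)\},\qquad
r_{p_1}(T)\leq n^{\frac12|1/p_1-1/p_2|}\,r_{p_2}(T).
\end{equation}
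Hence $r_p(T)$ is continuous in $1/p\in[0,1]$, and the minimum $r_*(T)$ is
attained.

For example, $\varphi_S^k(Y)$ is unitarily equivalent to the direct sum of $n^k$
copies of $Y$ and a zero operator. Therefore
\begin{equation}\label{shift}
r_p(S)=n^{1/2p}\quad\text{and}\quad r_p(S^*)=n^{1/2p'} .
\end{equation}

\begin{lemma}\label{usc}
If $s>r_p(T)$, then there are $\epsilon,C>0$ with the following property. For
any finite or countable family of scalars $|z_l|\leq1$ and any tuple $X$ with
$\|X-\bigoplus_lz_lT\|\leq\epsilon$, we have $\|X^{[k]}\|_{(p)}\leq Cs^k$ for
all $k\geq0$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ with $\|T^{[m]}\|_{(p)}<s^m$. Let $\epsilon\leq1$,
$Y=\bigoplus_lz_lT$, and $c=\sqrt n(\|T\|+1)$. By Lemma \ref{norms}, we have
$\|X-Y\|_{(p)}\leq\sqrt n\,\epsilon$ and $\|X\|_{(p)},\|Y\|_{(p)}\leq c$.
Replacing the factors $X$ by $Y$ one at a time, and using Lemma \ref{norms}(iii)
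for $Y^{[m]}$, we get
$$
\|X^{[m]}\|_{(p)}\leq\|T^{[m]}\|_{(p)}+mc^{m-1}\sqrt n\,\epsilon .
$$
The right side is at most $s^m$ when $\epsilon$ is small. By
submultiplicativity, we can take $C=\max_{0\leq j<m}(c/s)^j$.
\end{proof}

\section{Free analytic functional calculus and Cauchy estimates}

In this section, we prove the sufficiency part of the main result, together with
the estimates that accompany it.

For a power series $f=\sum_\alpha a_\alpha Z_\alpha$ with complex coefficients,
let $f_k$ be its homogeneous part of degree $k$, and put
$\|f\|_2:=(\sum_\alpha|a_\alpha|^2)^{1/2}$. We need the following facts from
\cite[Sections 1--3, 5]{Po}. The algebra $\Hol$ consists of the series with
$\limsup_k\|f_k\|_2^{1/k}\leq1$. Its topology is defined by the norms
$\|f(tS)\|$, $0<t<1$, which increase with $t$ and satisfy
\begin{equation}\label{cauchy}
t^k\|f_k\|_2\leq\|f(tS)\|\leq\sum_jt^j\|f_j\|_2 .
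\end{equation}
In particular, the polynomials are dense. The supremum norm over the row ball is
$\|f\|_\infty=\sup_t\|f(tS)\|\geq\|f\|_2$. If $q$ is a homogeneous polynomial,
then $\|q\|_\infty=\|q\|_2$ and $\|q^j\|_2=\|q\|_2^j$.

For $T\in B(\cH)^n$, define
\begin{align*}
\nu_k(T)&:=\sup\{\|q(T)\|:\ q\text{ homogeneous of degree }k,\ \|q\|_2\leq1\}\\
&\phantom{:}=\sup_{\|x\|=\|y\|=1}
\Bigl(\sum_{|\alpha|=k}|\langle T_\alpha x,y\rangle|^2\Bigr)^{1/2},
\end{align*}
and $\varrho(T):=\limsup_k\nu_k(T)^{1/k}$. Lemma \ref{norms}(ii) gives
$\nu_k(T)\leq\|T^{[k]}\|_{(p)}$. If $q$ is homogeneous of degree $d\geq1$ and
$\|q\|_2\leq1$, then $\|q(T)^j\|\leq\nu_{dj}(T)$. Thus
\begin{equation}\label{compare}
r(q(T))^{1/d}\leq\varrho(T)\leq r_*(T).
\end{equation}
For a tuple $X$ of $m\times m$ matrices, we also have
$\|X^{[k]}\|_{(p)}^2\leq\sum_{|\alpha|=k}\|X_\alpha\|_{\cS_2}^2\leq m^2\nu_k(X)^2$,
whence
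\begin{equation}\label{matrices}
\varrho(X)=r_p(X)=r(X)\quad\text{for all }p .
\end{equation}
For the equality $\varrho=r$ on matrices, see also \cite{Pa}.

\begin{proposition}\label{pointwise}
A tuple $T$ admits the calculus if and only if $\varrho(T)<1$. The homomorphism
is then unique and is given by the absolutely convergent series
$f(T):=\sum_kf_k(T)$.
\end{proposition}

\begin{proof}
If $\nu_k(T)\leq Cs^k$ and $s<t<1$, then \eqref{cauchy} gives
$\sum_k\|f_k(T)\|\leq C(1-s/t)^{-1}\|f(tS)\|$. So $f\mapsto f(T)$ is continuous,
and it is multiplicative by the Cauchy product formula. Conversely, a continuous
homomorphism is bounded by $C\|f(tS)\|$ for some $C$ and some $t<1$. Testing on
homogeneous polynomials, we get $\nu_k(T)\leq Ct^k$. Uniqueness follows from the
density of the polynomials.
\end{proof}

\begin{theorem}\label{calculus}
Let $T\in B(\cH)^n$ and assume that $r_p(T)<1$ for some $p\in[1,\infty]$.
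\begin{enumerate}
\item[(i)] There is $\epsilon>0$ such that every $X\in\cN_\epsilon(T)$ admits
the calculus and, for each $f\in\Hol$, the series $\sum_kf_k(X)$ converges
uniformly on $\cN_\epsilon(T)$.
\item[(ii)] If $\|f\|_2<\infty$, then
$$
\|f(T)\|\leq\Bigl(\sum_{k=0}^\infty\|T^{[k]}\|_{(p)}^2\Bigr)^{1/2}\|f\|_2 .
$$
\item[(iii)] If $\|f\|_\infty\leq1$, $m\geq1$, and $f_k=0$ for $k<m$, then
$r(f(T))\leq r_*(T)^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{usc} with $r_p(T)<s<1$. Then $\nu_k(X)\leq Cs^k$ on
$\cN_\epsilon(T)$, and (i) follows from Proposition \ref{pointwise} and its
proof. Part (ii) follows from $\|f(T)\|\leq\sum_k\nu_k(T)\|f_k\|_2$ and the
Cauchy--Schwarz inequality. In (iii), the series $f^j$ has no terms of degree
less than $mj$, and $\|f^j\|_2\leq1$. For $r_*(T)<s<1$, we obtain
$\|f(T)^j\|\leq\sum_{k\geq mj}\nu_k(T)=O(s^{mj})$, as required.
\end{proof}

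Already for $p=\infty$, part (ii) replaces the $\ell^1$-sum $M$ of
\cite[Theorem 4.3]{Po} by an $\ell^2$-sum, and $\|f\|_\infty$ by $\|f\|_2$. For
scalar coefficients, part (iii) refines the spectral inequality of
\cite[Theorem 2.4]{Po}.

\section{A minimax theorem for completely positive maps}

In this section, we express $\min_p\|A\|_{(p)}$ as a supremum in which no
Schatten class appears. Both of our converse results depend on this formula.

Fix a finite family $A=(A_j)_{j\in J}$ in $B(\cH)$. Let $\cK,\cK'$ be finite
dimensional Hilbert spaces. A {\it link} from $\cK$ to $\cK'$ is a family
$(UA_j^{(a)}V)_{j\in J}$, where $a\in\NN$ and $V:\cK\to\cH^{(a)}$,
$U:\cH^{(a)}\to\cK'$ are contractions. A {\it chain} of length $m\geq1$ from
$\cK_m$ to $\cK_0$ is a family
$$
B_{\bf j}=L^1_{j_1}L^2_{j_2}\cdots L^m_{j_m},\qquad
{\bf j}=(j_1,\ldots,j_m)\in J^m,
$$
where $L^l$ is a link from $\cK_l$ to $\cK_{l-1}$. The chain is {\it scalar} if
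$\cK_0=\cK_m=\CC$, and its {\it weight} is then
$\wt(B):=\sum_{\bf j}|B_{\bf j}|^2$.

Chains can be concatenated, and multiplied on either side by contractions
between finite dimensional spaces. The tensor product of a link with a finite
dimensional identity operator is a link. Since
$B_{\bf j}\otimes B'_{\bf k}=(B_{\bf j}\otimes I)(I\otimes B'_{\bf k})$, the
tensor product of two chains is a chain, whose length is the sum of the two
lengths. A similar realization of tensor powers as products is used in
\cite{To}. Counting the distinct eigenvalues of a tensor power, as we do in
Step 1 below, is a standard device; compare the characterization of the
$\ell_p$-norms in \cite{AN}.

\begin{theorem}\label{minimax}
For any finite family $A$ in $B(\cH)$,
$$
\min_{1\leq p\leq\infty}\|A\|_{(p)}^2
=\sup\{\wt(B)^{1/m}:\ m\geq1,\ B\text{ a scalar chain of length }m\}.
$$
\end{theorem}

\begin{proof}
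By Lemma \ref{norms}, $\wt(B)\leq\|A\|_{(p)}^{2m}$ for every $p$. Conversely,
let $0<\lambda<\min_p\|A\|_{(p)}^2$. We must find a scalar chain with
$\wt(B)>\lambda^m$.

Call a pair $(u,v)$ of positive numbers {\it attainable} if there is a chain $B$
of some length $m$, from some $\cK$ to some $\cK'$, such that
$$
u=\frac{\dim\cK'}{\dim\cK}\quad\text{and}\quad
\varphi_B(I_\cK)\geq v\lambda^mI_{\cK'} .
$$
Taking tensor products, we see that the attainable pairs are closed under
coordinatewise multiplication.

{\it Step 1. For each $\theta\in[0,1]$, there is an attainable pair with
$u^\theta v>1$. We can arrange that $u\leq1$ if $\theta=0$, and that $u\geq1$ if
$\theta=1$.}

Since $\|A\|_{(\infty)}^2>\lambda$, there are a finite dimensional subspace
$\cK\subset\cH$ and a unit vector $y$ with
$\langle\varphi_A(P_\cK)y,y\rangle>\lambda$. The link $(P_{\CC y}A_j|_\cK)_j$
settles the case $\theta=0$.

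Let $\theta>0$ and $p=1/\theta$. Choose $Y\geq0$ of finite rank with
$\|Y\|_{\cS_p}=1$ and $\mu:=\|\varphi_A(Y)\|_{\cS_p}>\lambda$. When $p=1$,
choose $Y$ of rank one. Let $\cM$ be spanned by the ranges of $Y$ and of the
operators $A_jY$, and put $d=\dim\cM$. The link $L_j=P_\cM A_j|_\cM$ satisfies
$\varphi_L(Y)=\varphi_A(Y)$. Hence the chain $B=L^{\otimes m}$ satisfies
$\|\varphi_B(Y^{\otimes m})\|_{\cS_p}=\mu^m$.

Write $Y^{\otimes m}=\sum_iy_iP_i$, where the $y_i$ are the distinct nonzero
eigenvalues and the $P_i$ are the spectral projections. There are at most
$(m+1)^d$ terms, and $y_i\leq(\rank P_i)^{-\theta}$. By the triangle inequality,
one of these projections, say $P$ of rank $a$, satisfies
$$
\|\varphi_B(P)\|_{\cS_p}\geq a^\theta\mu^m(m+1)^{-d}.
$$
Let $\gamma_1\geq\cdots\geq\gamma_{d^m}$ be the eigenvalues of $\varphi_B(P)$.
Since $\sum_b\gamma_b^p\leq(1+m\log d)\max_bb\gamma_b^p$, there is $b$ such that
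$$
b^\theta\gamma_b\geq\frac{\|\varphi_B(P)\|_{\cS_p}}{1+m\log d}.
$$
Restrict $B$ to the range of $P$, and compose it with the projection onto the
span of the first $b$ eigenvectors of $\varphi_B(P)$. The resulting chain shows
that $(u,v)=(b/a,\gamma_b\lambda^{-m})$ is attainable. Moreover,
$$
u^\theta v\geq\frac{(\mu/\lambda)^m}{(m+1)^d(1+m\log d)}>1
$$
for large $m$. If $p=1$, then $a=1$ and so $u\geq1$.

{\it Step 2. There is an attainable pair with $u\geq1$ and $v>1$.}

Let $\Theta_+$ (resp. $\Theta_-$) be the set of those $\theta\in[0,1]$ for which
$u^\theta v>1$ for some attainable pair with $u\geq1$ (resp. $u\leq1$). Both
sets are relatively open. By Step 1, they are nonempty and cover $[0,1]$, so
they have a common point $\theta$. Take attainable pairs $(u_\pm,v_\pm)$ with
$u_-\leq1\leq u_+$ and $c_\pm:=u_\pm^\theta v_\pm>1$. If $u_+=1$ or $u_-=1$,
that pair will do. Otherwise, given $l\in\NN$, choose $k\in\NN$ with
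$1\leq u:=u_+^ku_-^l<u_+$. Then
$$
v:=v_+^kv_-^l=c_+^kc_-^lu^{-\theta}\geq c_-^l/u_+,
$$
which exceeds $1$ for large $l$.

{\it Step 3.} Take a chain for the pair found in Step 2, and compose it with a
coisometry from $\cK'$ onto $\cK$. We obtain a chain $B$ of length $m$ from
$\cK$ to itself with $\varphi_B(I)\geq v\lambda^mI$. Its $l$-fold concatenation
$B'$ satisfies $\varphi_{B'}(I)=\varphi_B^l(I)\geq v^l\lambda^{ml}I$. Fix a unit
vector $y\in\cK$. Some member $x$ of an orthonormal basis of $\cK$ satisfies
$$
\sum_{\bf j}|\langle B'_{\bf j}x,y\rangle|^2\geq\frac{v^l\lambda^{ml}}{\dim\cK}.
$$
For large $l$, the scalar chain $(\langle B'_{\bf j}x,y\rangle)_{\bf j}$, which
has length $ml$, has weight greater than $\lambda^{ml}$.
\end{proof}

\section{A perturbation formula for the least joint spectral radius}

In this section, we turn chains for $T^{[k]}$ into small perturbations of
multiples of $T$. When a monomial is evaluated at a perturbed tuple, the
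perturbation can occur at any position, and the resulting terms may cancel. To
prevent this, we insert short marker words, as in synchronizing codes, which
leave only one possible position.

Let $\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_m)$ be words of length $k$, and
let $\alpha_0$ and $\alpha_{m+1}$ denote the empty word. We say that
$\boldsymbol\alpha$ is {\it separated} by the words
${\bf w}=(w_0,\ldots,w_m)$ if, for each $l=0,\ldots,m$, the word $w_l$ occurs
only once as a block of consecutive letters in $\alpha_lw_l\alpha_{l+1}$.

\begin{lemma}\label{markers}
Assume that $n^h\geq4k$, and let $B_{\boldsymbol\alpha}$ be scalars indexed by
the $m$-tuples of words of length $k$. Then there are words $w_0,\ldots,w_m$ of
length $h$ such that the set $\Lambda$ of the tuples separated by ${\bf w}$
satisfies
$$
\sum_{\boldsymbol\alpha\in\Lambda}|B_{\boldsymbol\alpha}|^2\geq
2^{-m-1}\sum_{\boldsymbol\alpha}|B_{\boldsymbol\alpha}|^2 .
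$$
\end{lemma}

\begin{proof}
Fix $\boldsymbol\alpha$ and $l$. Suppose that a word $w$ of length $h$ has a
second occurrence in $\alpha_lw\alpha_{l+1}$, displaced by $c$ letters to the
left, where $1\leq c\leq k$. Then each letter of the middle copy of $w$ equals
the letter $c$ places before it, so $w$ is determined by $\alpha_l$ and $c$. A
displacement to the right is treated in the same way. Hence at most
$2k\leq n^h/2$ words $w$ have a second occurrence. If $w_0,\ldots,w_m$ are
chosen independently and uniformly at random, each $\boldsymbol\alpha$ is
therefore separated with probability at least $2^{-m-1}$. It remains to take
expectations.
\end{proof}

Let $\cQ$ be the countable set of all nonzero homogeneous polynomials $q$ of
positive degree with coefficients in $\QQ+i\QQ$ and $\|q\|_2\leq1$.

\begin{proposition}\label{finite-rank}
Let $0<s<r_*(T)$ and $\epsilon>0$. Then there are $a,b\in\NN$, a polynomial
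$q\in\cQ$, and an $n$-tuple $N$ of finite rank operators on
$\cH^{(a)}\oplus\CC^b$, such that $\|N\|\leq\epsilon$ and
$$
r\bigl(q((T^{(a)}\oplus0)+N)\bigr)>s^{\deg q}.
$$
\end{proposition}

\begin{proof}
We may assume that $\epsilon\leq s$. Fix $s_1$ with $s<s_1<r_*(T)$. For
$k\in\NN$, let $h$ be the least integer such that $h\geq2$ and $n^h\geq4k$.
Since $h=O(\log k)$, we can fix $k$ so that
\begin{equation}\label{choice}
\tfrac12(s_1/s)^k(\epsilon/s)^{2h}>1 .
\end{equation}

{\it The polynomial.} We have $\|T^{[k]}\|_{(p)}\geq r_p(T)^k\geq r_*(T)^k>s_1^k$
for every $p$. Theorem \ref{minimax}, applied to $A=T^{[k]}$, provides a scalar
chain
$$
B_{\boldsymbol\alpha}=\bigl(U_1T_{\alpha_1}^{(a_1)}V_1\bigr)\cdots
\bigl(U_mT_{\alpha_m}^{(a_m)}V_m\bigr)
$$
with $\wt(B)>s_1^{2km}$. Here $V_l:\cK_l\to\cH^{(a_l)}$ and
$U_l:\cH^{(a_l)}\to\cK_{l-1}$ are contractions, and $\cK_0=\cK_m=\CC$. Take
${\bf w}$ and $\Lambda$ from Lemma \ref{markers}. Since $m+1\leq2m$, there are
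numbers $c_{\boldsymbol\alpha}\in\QQ+i\QQ$ with
$\sum_{\boldsymbol\alpha\in\Lambda}|c_{\boldsymbol\alpha}|^2\leq1$ such that
$$
\gamma:=\sum_{\boldsymbol\alpha\in\Lambda}c_{\boldsymbol\alpha}B_{\boldsymbol\alpha}
\quad\text{satisfies}\quad|\gamma|>2^{-m}s_1^{km}.
$$
Define
$$
q:=\sum_{\boldsymbol\alpha\in\Lambda}c_{\boldsymbol\alpha}
Z_{w_0\alpha_1w_1\cdots\alpha_mw_m}\in\cQ .
$$
Its degree is $d=km+M$, where $M:=(m+1)h\leq2mh$. By \eqref{choice},
\begin{equation}\label{large}
\epsilon^M|\gamma|s^{-d}>2^{-m}(s_1/s)^{km}(\epsilon/s)^{2mh}>1 .
\end{equation}

{\it The perturbation.} Define spaces $\cG_0,\ldots,\cG_M$ by
$\cG_0=\cG_M=\CC$ and
$$
\cG_{lh}=\cH^{(a_l)}\quad(1\leq l\leq m),\qquad
\cG_t=\cK_l\quad(lh<t<(l+1)h,\ 0\leq l\leq m).
$$
Put $V_0=U_{m+1}=I_\CC$, and define contractions $D_t:\cG_t\to\cG_{t-1}$,
$1\leq t\leq M$, by
$$
D_{lh+1}=V_l,\qquad D_{(l+1)h}=U_{l+1},\qquad
D_t=I_{\cK_l}\quad(lh+1<t<(l+1)h),
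$$
for $0\leq l\leq m$. Thus $D_{lh+1}\cdots D_{(l+1)h}=V_lU_{l+1}$. We identify
$\cG_M$ with $\cG_0$ and regard each $D_t$ as an operator on
$\cG=\cG_0\oplus\cdots\oplus\cG_{M-1}$, equal to zero on the other summands.

Let $Y$ be the block diagonal tuple on $\cG$ which is $T^{(a_l)}$ on $\cG_{lh}$
for $1\leq l\leq m$, and $0$ on the remaining summands. Up to the order of the
summands, $Y=T^{(a)}\oplus0$ on $\cH^{(a)}\oplus\CC^b$. Write
$w_0w_1\cdots w_m=g_{i_1}\cdots g_{i_M}$ and, for $\zeta\in\TT$, set
$$
N_i(\zeta):=\epsilon\zeta\sum_{t:\ i_t=i}D_t,\qquad X(\zeta):=Y+N(\zeta).
$$
The $D_t$ have finite rank, act on distinct summands, and take values in
distinct summands. Hence $\|N(\zeta)\|\leq\epsilon$.

{\it The spectral radius.} Let $e=1\in\cG_0$. We claim that, for every
$j\in\NN$, the coefficient of $\zeta^{Mj}$ in the polynomial
$\langle q(X(\zeta))^je,e\rangle$ is $(\epsilon^M\gamma)^j$.

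A monomial of $q^j$ is determined by
$\boldsymbol\alpha^1,\ldots,\boldsymbol\alpha^j\in\Lambda$, and its word has the
form
\begin{equation}\label{word}
\omega=v_1\beta_1v_2\beta_2\cdots\beta_{R-1}v_R,\qquad R=(m+1)j .
\end{equation}
Here $(v_1,\ldots,v_R)$ is the list ${\bf w}$ repeated $j$ times. The word
$\beta_u$ is empty if it lies between $w_m$ and $w_0$, and is an entry of one of
the $\boldsymbol\alpha^i$ otherwise. With $\beta_0,\beta_R$ empty, separation
says that $v_u$ occurs only once in $\beta_{u-1}v_u\beta_u$.

Expand $\langle X(\zeta)_\omega e,e\rangle$ by choosing, for each letter $g_i$
of $\omega$, either the factor $Y_i$ or a factor $\epsilon\zeta D_t$ with
$i_t=i$. In a nonzero term of degree $Mj$ in $\zeta$, the factors $D_t$, read
from left to right, must be $D_1,\ldots,D_M$ repeated $j$ times. No factor $Y_i$
can come directly after $D_t$ unless $t\in\{h,2h,\ldots,mh\}$. Consequently, the
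factors $D_t$ occupy disjoint occurrences of $v_1,\ldots,v_R$ in $\omega$, in
this order.

These must be the occurrences displayed in \eqref{word}. Indeed, suppose that
one of them lies to the left of its displayed position, and let $v_u$ be the
first such. Then $u>1$, and the chosen occurrence of $v_{u-1}$ ends no earlier
than the displayed one. So the chosen occurrence of $v_u$ lies inside
$\beta_{u-1}v_u$, which contradicts separation. Displacements to the right are
excluded by considering the last one. Thus a single term remains, and it equals
$(\epsilon\zeta)^{Mj}B_{\boldsymbol\alpha^1}\cdots B_{\boldsymbol\alpha^j}$.
Summing over the monomials of $q^j$ proves the claim.

It follows that $\max_{\zeta\in\TT}\|q(X(\zeta))^j\|\geq(\epsilon^M|\gamma|)^j$
for all $j$. Hence the element $\zeta\mapsto q(X(\zeta))$ of the Banach algebra
$C(\TT,B(\cG))$ has spectral radius at least $\epsilon^M|\gamma|$. Its spectrum
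is the union of the spectra of its values, so
$r(q(X(\zeta)))\geq\epsilon^M|\gamma|$ for some $\zeta\in\TT$. In view of
\eqref{large}, we can take $N=N(\zeta)$.
\end{proof}

We now remove the zero summand. The tool is Vesentini's theorem \cite{V}: if $G$
is a holomorphic function with values in a Banach algebra, then $\log r(G(z))$
is subharmonic.

\begin{theorem}\label{formula}
Let $T\in B(\cH)^n$. If $0<s<r_*(T)$ and $\epsilon>0$, then there are
$X\in\cN_\epsilon(T)$ and $q\in\cQ$ with $r(q(X))>s^{\deg q}$. Consequently,
$$
r_*(T)=\lim_{\epsilon\to0}\ \sup_{X\in\cN_\epsilon(T)}\varrho(X)
=\lim_{\epsilon\to0}\ \sup_{X\in\cN_\epsilon(T),\ q\in\cQ}r(q(X))^{1/\deg q}.
$$
\end{theorem}

\begin{proof}
Choose $p$ with $r_p(T)=r_*(T)=:\mu$. Let $\kappa>0$ be the normalized length of
the arc
$$
\Gamma:=\{z\in\TT:\ |z-1|\,\|T\|<\epsilon/2\},
$$
and choose $\delta>0$ with $\mu e^{-2\delta/\kappa}>s$. By Lemma \ref{usc},
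there is $\eta\in(0,\epsilon/2)$ such that $r_p(X)\leq\mu e^\delta$ whenever
$\|X-\bigoplus_lz_lT\|\leq\eta$ and $|z_l|\leq1$.

Apply Proposition \ref{finite-rank} with $\mu e^{-\delta}$ and $\eta$ in place
of $s$ and $\epsilon$. Embed $\CC^b$ isometrically in $\cH^{(b)}$, extend $N$ by
zero, and define
$$
X(z):=\bigl(T^{(a)}\oplus zT^{(b)}\bigr)+N,\qquad
\psi(z):=\frac{\log r(q(X(z)))}{\deg q}-\log\mu .
$$
The function $\psi$ is subharmonic on $\CC$, and $\psi(0)>-\delta$. By
\eqref{compare} and the choice of $\eta$, we have $\psi\leq\delta$ on $\TT$. The
submean inequality gives
$$
-\delta<\psi(0)\leq\kappa\sup_\Gamma\psi+\delta .
$$
So $\psi(z)>-2\delta/\kappa$ for some $z\in\Gamma$. For this $z$, we have
$X(z)\in\cN_\epsilon(T)$ and $r(q(X(z)))>s^{\deg q}$.

Together with \eqref{compare}, this shows that both limits are at least
$r_*(T)$. They are at most $r_*(T)$ by \eqref{compare} and Lemma \ref{usc}.
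\end{proof}

\section{Maximal domains and analytic continuation}

In this section, we prove the main result, using a lacunary series which does
not depend on $T$ or on $\cH$.

Let $q_1,q_2,\ldots$ be a sequence in $\cQ$ in which every element of $\cQ$
appears infinitely often. Choose integers $m_j\geq j$ so that the degrees
$d_j:=m_j\deg q_j$ satisfy $d_{j+1}\geq(j+1)d_j$, and put
\begin{equation}\label{universal}
F:=\sum_{j=1}^\infty\frac1{j^2}\,q_j^{m_j}.
\end{equation}
Since $\|q_j^{m_j}\|_\infty\leq1$, the function $F$ is a uniform limit of
polynomials on the row ball. Thus it belongs to the noncommutative disc algebra
$\cA_n$ (see \cite[Theorem 3.2]{Po}).

\begin{theorem}\label{main}
For $T\in B(\cH)^n$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $r_p(T)<1$ for some $p\in[1,\infty]$;
\item[(ii)] for some $\epsilon>0$, every $X\in\cN_\epsilon(T)$ admits the
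calculus;
\item[(iii)] for some $\epsilon>0$ and every $X\in\cN_\epsilon(T)$, there is a
constant $C_X$ such that $\|f(X)\|\leq C_X\|f\|_\infty$ for all polynomials $f$;
\item[(iv)] for some $\epsilon>0$, the series \eqref{universal} converges in
norm at every point of $\cN_\epsilon(T)$;
\item[(v)] there are a connected, norm open set $\cU\subset B(\cH^{(\infty)})^n$
containing $0$ and $T^{(\infty)}$, and a holomorphic map
$G:\cU\to B(\cH^{(\infty)})$ which agrees with $F$ near $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{calculus} gives (i)$\implies$(ii). The implication
(ii)$\implies$(iii) follows from $\|f(tS)\|\leq\|f\|_\infty$, and
(iii)$\implies$(iv) from $\|q_j^{m_j}\|_\infty\leq1$.

Suppose that (i) fails, and let $\epsilon>0$. Choose $t>1$ with
$(t-1)\|T\|<\epsilon/2$. Since $r_*(tT)>1$, Theorem \ref{formula} provides
$X\in\cN_{\epsilon/2}(tT)\subset\cN_\epsilon(T)$ and $q\in\cQ$ with
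$r(q(X))>1$. For the infinitely many $j$ with $q_j=q$, the $j$th term of $F(X)$
has norm at least $j^{-2}r(q(X))^j$. The terms are therefore unbounded. This
proves (iv)$\implies$(i).

If (i) holds, let $\cU=\{X\in B(\cH^{(\infty)})^n:\ r_*(X)<1\}$. This set is
star-shaped about $0$, is open by Lemma \ref{usc}, and contains $T^{(\infty)}$
by Lemma \ref{norms}(iii). By Theorem \ref{calculus}, the series
\eqref{universal} converges locally uniformly on $\cU$. So (v) holds.

It remains to prove (v)$\implies$(iv), for which we adapt Ostrowski's classical
overconvergence argument. Let $P_j$ be the sum of the first $j$ terms of
\eqref{universal}. Since $\nu_k(X)\leq\|X\|^k$, we have
$\|P_j(X)\|\leq2\max\{1,\|X\|\}^{d_j}$ for all $X$, and
$$
\|F(X)-P_j(X)\|\leq2^{1-d_{j+1}}\quad\text{if }\|X\|\leq1/2 .
$$
Let $\cU_0$ be the set of the points of $\cU$ having a neighborhood on which
$\|G-P_j\|^{1/d_j}\to0$ uniformly. Then $\cU_0$ is open and contains $0$.

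Let $X\in\cU$ be in the closure of $\cU_0$. Choose $R>0$ such that the ball of
radius $4R$ about $X$ lies in $\cU$ and $G$ is bounded there. Take
$X_0\in\cU_0$ with $\|X-X_0\|<R$, and put
$M_j(t):=\sup_{\|Y-X_0\|\leq t}\|G(Y)-P_j(Y)\|$. The numbers $M_j(3R)^{1/d_j}$
are bounded, while $M_j(t_0)^{1/d_j}\to0$ for some $t_0\in(0,R)$. The three
circles theorem, applied on each complex line through $X_0$, gives
$$
M_j(2R)\leq M_j(t_0)^\tau M_j(3R)^{1-\tau},
$$
where $\tau\in(0,1)$ does not depend on $j$. Hence $X\in\cU_0$. Since $\cU$ is
connected, $\cU_0=\cU$, and \eqref{universal} converges throughout $\cU$. If
$\epsilon$ is small and $X\in\cN_\epsilon(T)$, then $X^{(\infty)}$ is unitarily
equivalent to a point of $\cU$. Therefore the series converges at $X$.
\end{proof}

\begin{remark}
Let $T=t(S\oplus S^*)$, where $t>0$. Then $\nu_k(T)=t^k$, and \eqref{radii} and
\eqref{shift} give
$$
\varrho(T)=t,\qquad r_*(T)=r_2(T)=tn^{1/4},\qquad r(T)=r(T^*)=tn^{1/2}.
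$$
The theorem of \cite{Po} applies to $T$ or to $T^*$ only for $t<n^{-1/2}$. The
calculus exists on a uniform neighborhood of $T$ exactly for $t<n^{-1/4}$. For
$n^{-1/4}\leq t<1$, it exists at $T$ but on no such neighborhood.
\end{remark}

By a {\it free domain} we mean a nonempty class $\cD$ of $n$-tuples of Hilbert
space operators which is closed under finite direct sums and contains, with each
$T$, some $\cN_\epsilon(T)$. By \eqref{radii} and Lemma \ref{usc}, each
$\Omega_p=\{T:\ r_p(T)<1\}$ is a free domain.

\begin{theorem}\label{domains}
Every member of a free domain $\cD$ admits the calculus if and only if
$\cD\subset\Omega_p$ for some $p\in[1,\infty]$. None of the domains $\Omega_p$
contains another one, and only $\Omega_\infty$ contains the ball
$[B(F^2(H_n))^n]_1$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{calculus}. For the converse, set
$$
I(T):=\{\theta\in[0,1]:\ r_{1/\theta}(T)\leq1\},\qquad T\in\cD .
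$$
These sets are nonempty by Theorem \ref{main}. By \eqref{radii}, they are
compact and $I(T)\cap I(X)=I(T\oplus X)$. So they have a common point $1/p$, and
$r_p\leq1$ on $\cD$. If $T\in\cD$, then $tT\in\cD$ for some $t>1$, whence
$r_p(T)<1$.

Given $p_0$, let $T=n^{-1/2p_0}S\oplus n^{-1/2p_0'}S^*$. By \eqref{radii} and
\eqref{shift}, $r_p(T)=n^{\frac12|1/p-1/p_0|}$. If $p\neq p_0$ and $t<1$ is close
to $1$, then $tT\in\Omega_{p_0}\setminus\Omega_p$. The last assertion follows
from $r(X)\leq\|X\|$ and $r_p(tS)=tn^{1/2p}$.
\end{proof}

\section{Operator balls with the same free holomorphic functions}

By \eqref{matrices}, the radii $r_p$ all agree on matrices. In this section, we
show that the parameter $p$ nevertheless classifies the matrix balls whose
algebra of free holomorphic functions is $\Hol$.

Let $E$ be an operator space structure on $\CC^n$. We write $\|X\|_E$ for the
corresponding norm of an $n$-tuple of matrices, and $\BB_E$ for the set of the
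tuples of square matrices with $\|X\|_E<1$. For a homogeneous polynomial $q$,
put $\|q\|_{\BB_E}:=\sup_{X\in\BB_E}\|q(X)\|$. Let $\cO(\BB_E)$ be the algebra of
all power series $f$ with $\limsup_k\|f_k\|_{\BB_E}^{1/k}\leq1$. These are the
expansions of the free functions which are bounded on each $t\BB_E$, $t<1$,
considered in \cite{SSS}. The dual structure is given by
$\|Y\|_{E^*}=\sup_{X\in\BB_E}\|\sum_iX_i\otimes Y_i\|$. By Lemma \ref{norms} and
Ruan's theorem \cite{ER}, the norms $\|\cdot\|_{(p)}$ define an operator space
structure on $\CC^n$, which we denote by $E_p$.

\begin{theorem}\label{inclusion}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Hol\subset\cO(\BB_E)$;
\item[(ii)] $r(X)\leq\|X\|_E$ for every matrix tuple $X$;
\item[(iii)] there is $p\in[1,\infty]$ such that $\|X\|_{(p)}\leq\|X\|_E$ for
every matrix tuple $X$.
\end{enumerate}
\end{theorem}

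\begin{proof}
If (iii) holds, then $\nu_k(X)\leq\|X\|_{(p)}^k\leq1$ on $\BB_E$. So
$\|q\|_{\BB_E}\leq\|q\|_2$ for every homogeneous $q$, and (i) follows.

Assume (i), and let $X\in\BB_E$. Choose homogeneous polynomials $f_k$ of degree
$k$ with $\|f_k\|_2=1$ and $\|f_k(X)\|=\nu_k(X)$. Then $\sum_kf_k$ belongs to
$\Hol$, hence to $\cO(\BB_E)$, and so $\varrho(X)\leq1$. Now \eqref{matrices}
and homogeneity give (ii).

Assume (ii). Let $A$ be a matrix tuple with $\|A\|_E\leq1$, and let $B$ be a
scalar chain for $A$ with links $L^1,\ldots,L^m$. Identify $\cK_m$ with
$\cK_0=\CC$. Let $X$ be the tuple on $\cK_0\oplus\cdots\oplus\cK_{m-1}$ for
which $X_i$ maps $\cK_l$ to $\cK_{l-1}$ by $L^l_i$. Ruan's axioms give
$\|X\|_E=\max_l\|L^l\|_E\leq1$. For $e=1\in\cK_0$ and $|\alpha|=m$, we have
$X_\alpha e=B_\alpha e$. Hence
$$
\nu_{mj}(X)^2\geq\sum_{|\alpha|=mj}|\langle X_\alpha e,e\rangle|^2=\wt(B)^j,
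$$
and so $\wt(B)\leq r(X)^{2m}\leq1$. By Theorem \ref{minimax}, the set
$\{\theta\in[0,1]:\ \|A\|_{(1/\theta)}\leq1\}$ is nonempty. By Lemma
\ref{norms}, these sets are compact, and the set associated with $A\oplus A'$ is
the intersection of those associated with $A$ and $A'$. They therefore have a
common point, which proves (iii).
\end{proof}

To treat the case of equality, we use three known facts.
\begin{enumerate}
\item[(a)] The space $E_p$ is the complex interpolation space $(R_n,C_n)_{1/p}$
between the row and column spaces, and $E_p^*=E_{p'}$ (see \cite{Pi1}, in
particular Section 8).
\item[(b)] On homogeneous polynomials of degree $k$, the norm
$\|\cdot\|_{\BB_E}$ is that of the $k$th Haagerup tensor power of $E^*$ (see
\cite[Proposition 6.6]{Pi2} and \cite[Sections 1.2, 2.1]{SSS}). The Haagerup
tensor product of finite dimensional spaces is self-dual \cite[Chapter 5]{Pi2}.
Hence $\|\cdot\|_{\BB_E}$ and $\|\cdot\|_{\BB_{E^*}}$ are dual norms for the
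pairing $\sum_{|\alpha|=k}a_\alpha b_\alpha$.
\item[(c)] A matrix tuple $X$ is similar to a point of $\BB_E$ if and only if
$\rho_E(X)<1$, where
$$
\rho_E(X)=\lim_{k\to\infty}\sup\{\|q(X)\|:\ q\text{ homogeneous of degree }k,\
\|q\|_{\BB_E}\leq1\}^{1/k}
$$
(see \cite[Theorem 2.7]{SS} and its proof). The formula there uses the
completely bounded norm of $q\mapsto q(X)$. For $m\times m$ matrices this is at
most $m$ times the norm, so the limit is the same.
\end{enumerate}

\begin{theorem}\label{classification}
For an operator space structure $E$ on $\CC^n$, the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $\cO(\BB_E)=\Hol$;
\item[(ii)] $\rho_E(X)=r(X)$ for every matrix tuple $X$;
\item[(iii)] $\|q\|_{\BB_E}=\|q\|_2$ for every homogeneous polynomial $q$;
\item[(iv)] $E=E_p$ for some $p\in[1,\infty]$.
\end{enumerate}
The exponent $p$ is uniquely determined by $E$.
\end{theorem}

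\begin{proof}
Assume (iv). By (a) and the first paragraph of the preceding proof, both
$\|\cdot\|_{\BB_E}$ and $\|\cdot\|_{\BB_{E^*}}$ are at most $\|\cdot\|_2$ on
homogeneous polynomials. By (b) they are dual norms, so (iii) holds. Condition
(iii) clearly implies (i), and it implies (ii) by (c) and \eqref{matrices}.

Now assume (i) or (ii). In the second case, (c) shows that $r(X)<1$ on $\BB_E$.
So in both cases Theorem \ref{inclusion} provides $p_1$ with
$\|\cdot\|_{(p_1)}\leq\|\cdot\|_E$. Put
$$
c_k:=\max\{\|q\|_2:\ q\text{ homogeneous of degree }k,\ \|q\|_{\BB_E}\leq1\}.
$$
We claim that $\limsup_kc_k^{1/k}\leq1$. Under (i), the series whose homogeneous
parts attain these maxima lies in $\cO(\BB_E)=\Hol$, which proves the claim.

Under (ii), let $q=\sum_{|\alpha|=k}a_\alpha Z_\alpha$ with $k\geq1$ and
$\|q\|_2=1$. On the span of $\{e_\beta:\ |\beta|<k\}$, with vacuum vector $1$,
define
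$$
X_ie_\beta=e_{g_i\beta}\quad(|\beta|<k-1),\qquad
X_ie_\beta=\overline{a_{g_i\beta}}\,1\quad(|\beta|=k-1).
$$
Then $\sum_iX_iX_i^*=I$ and $q(X)1=1$. For $0<t<1$, we have $\rho_E(tX)=t$, so
$tX$ is similar to a point of $\BB_E$. Hence
$t^k\leq r(q(tX))\leq\|q\|_{\BB_E}$. Thus $c_k\leq1$, and the claim holds again.

By (b), $\|q\|_{\BB_{E^*}}\leq c_k\|q\|_2$ in degree $k$. Therefore
$\Hol\subset\cO(\BB_{E^*})$, and Theorem \ref{inclusion} provides $p_2$ with
$\|\cdot\|_{(p_2')}\leq\|\cdot\|_{E^*}$. Dualizing and using (a), we arrive at
$$
\|X\|_{(p_1)}\leq\|X\|_E\leq\|X\|_{(p_2)}\quad\text{for every matrix tuple }X .
$$
The tuples of matrix units $(e_{i1})_{i=1}^n$ and $(e_{1i})_{i=1}^n$ have
$(p)$-norms $n^{1/2p}$ and $n^{1/2p'}$, respectively. The first gives
$p_1\geq p_2$ and the second gives $p_1\leq p_2$. This proves (iv), and the same
two tuples show that $p$ is unique.
\end{proof}

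\begin{remark}
By (b), condition (iii) says that all the Haagerup tensor powers of $E$ carry
the Euclidean norm of $(\CC^n)^{\otimes k}$. It is known that the spaces
$(R_n,C_n)_\theta$ have this property (see \cite{Pi1}). Theorem
\ref{classification} shows that it characterizes them.
\end{remark}

\end{document}
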